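\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\parskip1ex

\title{\bf Cuspidal polynomials of curves are not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomials counting irreducible $\ell$-adic local systems on a curve over ${\bf F}_q$ are determined in closed form modulo $q$, and recursively modulo $q^2$, in every rank. As a consequence, the conjectural positivity of these polynomials as characters of ${\rm GSp}_{2g}$ fails in every rank greater than one.
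\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over ${\bf F}_q$. Frobenius fixes only finitely many irreducible $\ell$-adic local systems of rank $r$ on $X\otimes\overline{\bf F}_q$. By the Langlands correspondence, counting them amounts to counting absolutely cuspidal unramified automorphic representations of ${\rm GL}_r$ up to twist. Drinfeld \cite{Dr} found their number for $r=2$. Confirming a conjecture of Deligne \cite{De}, Yu \cite{Yu} proved that in any rank it is a universal polynomial $C_r$ in the Weil numbers of $X$.

For quivers, the analogous cuspidal polynomials were introduced by Bozec and Schiffmann \cite{BS}. They have nonnegative coefficients by \cite{DHS}, because they count the simple root vectors of a graded Borcherds algebra. Schiffmann \cite[Section 8]{S2} has proposed a parallel picture for curves, in which graded vector spaces are replaced by representations of ${\rm GSp}_{2g}$. It predicts that $C_r$ is the character of an actual representation, once odd weights are given the usual sign. We call this prediction the positivity conjecture.

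This paper disproves the conjecture. It fails in every genus $g\geq 2$ if $r$ is even or $r=3$, and in all sufficiently large genera if $r\geq 5$ is odd (Theorem \ref{main}). For each odd $r\geq 5$, finitely many genera remain undecided. The proof rests on a closed formula for $C_r$ modulo $q$ and a recursion for the next term (Theorem \ref{expansion}). The formula also gives a congruence for the number of local systems on an arbitrary curve (Corollary \ref{congruence}).

We use two published results, recalled in section \ref{polynomials}. Yu's formula relates the $C_r$ to Schiffmann's count of indecomposable vector bundles \cite{S1}, and Mellit's formula \cite{Me} expresses that count as a limit of sums over partitions. We bring both into the form of one sum over trees (section \ref{trees}). This sum can then be cancelled from the two sides (section \ref{order}), and the negative multiplicities are read off in section \ref{negative}.

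The expansion in connected graphs used here is Mayer's, and the matrix-tree theorem already enters the proof of Yu's formula. Rodriguez-Villegas \cite{RV} computed a limit of the same kind for Kac polynomials of loop quivers. The classical limit of the hypergeometric series in Lemma \ref{hyper} is known from \cite{PS}. We prove the statements of this kind that we need.

\section{Counting polynomials of curves}\label{polynomials}

Fix $g\geq 2$ and put $\kappa=2g-2$. We work in the ring ${\bf Q}[q,\alpha_1^{\pm1},\ldots,\alpha_g^{\pm1}]$, and we set $\alpha_{g+i}=q/\alpha_i$ and $x_i=-\alpha_i$. Denote by $E_k$ the elementary symmetric functions of $x_1,\ldots,x_{2g}$, and by $e_k$ those of $x_1,\ldots,x_g$. Thus $E_k\equiv e_k$ modulo $q$. The variables $x_i$ have weight $1$, and $q$ has weight $2$.

The matrices ${\rm diag}(x_1,\ldots,x_{2g})$ form a maximal torus of ${\rm GSp}_{2g}$, with similitude character $q$. If $H$ is the standard representation, then $E_k$ is the character of $\Lambda^kH$. The Weyl group invariants in ${\bf Z}[x_1,\ldots,x_{2g}]$ form the polynomial ring $R_g={\bf Z}[q,E_1,\ldots,E_g]$.

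\begin{definition}
An element of $R_g$ is called positive if it is the character of a finite dimensional representation of ${\rm GSp}_{2g}({\bf C})$.
\end{definition}

A positive element has nonnegative coefficients as a Laurent polynomial in $q,x_1,\ldots,x_g$. Its components of fixed weight are again positive, since the weight records the action of the centre.

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over a finite field. We evaluate elements of $R_g$ at $X$ by substituting the cardinality of the field for $q$, and the eigenvalues of Frobenius on $H^1$ for the $\alpha_i$. By \cite{S1,Me,Yu}, there are elements $A_r,C_r\in R_g$ with the following properties:
\begin{itemize}
\item $A_r(X)$ is the number of isomorphism classes of geometrically indecomposable vector bundles on $X$ of rank $r$ and any fixed degree,
\item $C_r(X)$ is the number of isomorphism classes of irreducible $\overline{\bf Q}_\ell$-local systems of rank $r$ on $X\otimes\overline{\bf F}_q$ which are fixed by Frobenius.
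\end{itemize}
For example, $A_1=C_1=\sum_kE_k$ is positive. We write $A(T)=\sum_{r\geq1}A_rT^r$.

The Adams operation $\psi_d$ raises $q$, the $\alpha_i$ and the formal variables $T,u,z$ to their $d$-th powers. Note that $\psi_d(x_i)=-(-x_i)^d$. We denote the M\"obius function by $\mu$, and the coefficient of $u^n$ by $[u^n]$.

A partition is described by its sequence of multiplicities $m=(m_1,m_2,\ldots)$. We put
$$|m|=\sum_jjm_j,\qquad \sigma(m)=\sum_jm_j,\qquad S_j(m)=\sum_k\min(j,k)m_k,$$
and we define a symmetric bilinear form by $(m,m')=\sum_{j,k}\min(j,k)m_jm'_k$.

The first result we need is the main formula of \cite{Yu}, written with generating series.

\begin{theorem}[Yu]\label{yu}
Put $V(u)=\sum_{r,d\geq1}d^{-2}\psi_d(C_r)u^{rd}$ and $h(u)=uV'(u)$, and define
\begin{equation}\label{W}
W(T)=\sum_{m\neq0}\frac{T^{|m|}}{\kappa\,|m|\,\sigma(m)}\prod_{j\geq1}[u^{m_j}]\exp\big(\kappa S_j(m)h(u)\big).
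\end{equation}
Then $A=\sum_{d\geq1}\mu(d)d^{-2}\psi_d(W)$, or equivalently $W=\sum_{d\geq1}d^{-2}\psi_d(A)$.
\end{theorem}

In ranks two and three, this reads
\begin{equation}\label{lowrank}
\begin{split}
A_2&=C_2+\tfrac{\kappa}{2}C_1^2+C_1,\\
A_3&=C_3+2\kappa C_1C_2+\tfrac{\kappa}{2}C_1\psi_2(C_1)+\tfrac{\kappa^2}{2}C_1^3+\kappa C_1^2+C_1.
\end{split}
\end{equation}

The second result is \cite[Theorem 1.1]{Me}. The plethystic logarithm is defined by $\log F=\sum_{d\geq1}d^{-1}\psi_d({\rm Log}\,F)$. The arm and the leg of a box in a Young diagram are denoted by $a$ and $l$.

\begin{theorem}[Mellit]\label{mellit}
Define
$$\Omega=\sum_\lambda T^{|\lambda|}\prod_{\Box\in\lambda}\frac{\prod_{i=1}^g(q^a-\alpha_i^{-1}z^{l+1})(q^{a+1}-\alpha_iz^l)}{(q^a-z^{l+1})(q^{a+1}-z^l)},$$
the sum being taken over all partitions. The coefficients of the power series $(1-q)(z-1){\rm Log}\,\Omega$ in $T$ are Laurent polynomials, and its value at $z=1$ is $A(T)$.
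\end{theorem}

\section{A sum over trees}\label{trees}

Let $K$ be a commutative ${\bf Q}$-algebra. We consider series $U=\sum_{m\neq0}U_mu^m$ over $K$, where $u^m=\prod_ju_j^{m_j}$. For the exponential formula, the matrix-tree theorem and Lagrange inversion, see \cite[Chapter 5]{St}.

\begin{definition}
The tree transform of $U$ is the following element of $K[[T]]$:
$${\cal T}(U)=\sum_{N\geq1}\frac{1}{N!}\sum_{m^1,\ldots,m^N\neq0}\ \prod_{v=1}^NU_{m^v}T^{|m^v|}\ \sum_\tau\prod_{\{v,v'\}\in\tau}\kappa\cdot(m^v,m^{v'}).$$
Here $\tau$ runs through the trees with vertex set $\{1,\ldots,N\}$.
\end{definition}

\begin{lemma}\label{mayer}
Let $F=\sum_mf_mu^m$ be a series over $K((\hbar))$ with $f_0=1$. Suppose that $\hbar\log F$ has no pole at $\hbar=0$, and let $U$ be its value there. Then
$$\hbar\log\sum_me^{\hbar\kappa(m,m)/2}f_mT^{|m|}$$
has no pole at $\hbar=0$, and its value there is ${\cal T}(U)$.
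\end{lemma}

\proof Write $\log F=\sum_{m\neq0}b_mu^m$. Expanding the exponential, the sum under the logarithm becomes
$$\sum_{N\geq0}\frac{1}{N!}\sum_{m^1,\ldots,m^N}\prod_vb_{m^v}e^{\hbar\kappa(m^v,m^v)/2}T^{|m^v|}\prod_{v<v'}\Big(1+\big(e^{\hbar\kappa(m^v,m^{v'})}-1\big)\Big).$$
Multiplying out the last product gives a sum over all graphs on $\{1,\ldots,N\}$, with weights that are multiplicative over connected components. By the exponential formula, its logarithm is the same sum over connected graphs. A graph with $N'$ edges contributes a term of order at least $N'-N$ in $\hbar$. For connected graphs we have $N'-N\geq-1$, with equality exactly for trees. The leading terms of the trees add up to $\hbar^{-1}{\cal T}(U)$.\hb

\begin{lemma}\label{kirchhoff}
Let $V\in uK[[u]]$, let $h=uV'$, and let $U=\sum_jV(u_j)$.
\begin{enumerate}
\item ${\cal T}(U)$ equals the right hand side of {\rm(\ref{W})}.
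\item ${\cal T}(U)$ determines $V$.
\item For any series $U^1$ without constant term, we have
$${\cal T}(U+\varepsilon U^1)\equiv{\cal T}(U)+\varepsilon\,U^1(u_1(T),u_2(T),\ldots)\pmod{\varepsilon^2},$$
where the $u_j(T)\in T^jK[[T]]$ are the unique solution of
\begin{equation}\label{system}
u_j=T^j\exp\Big(\kappa\sum_k\min(j,k)h(u_k)\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\proof Every vertex $v$ now carries a monomial $u_{j_v}^{n_v}$. We call $j_v$ the type of $v$. Fix these data, and let $u^m$ be the product of the monomials. We claim that
\begin{equation}\label{treesum}
\sum_\tau\prod_{\{v,v'\}\in\tau}n_vn_{v'}\min(j_v,j_{v'})=\frac{\prod_vn_vS_{j_v}(m)}{|m|\,\sigma(m)}.
\end{equation}
Consider the operator
$$(Lf)(v)=\sum_{v'}n_{v'}\min(j_v,j_{v'})\big(f(v)-f(v')\big)$$
on rational-valued functions of the vertices. It arises from the weighted Laplacian by dividing row $v$ by $n_v$. By the matrix-tree theorem, the sum of its principal minors of size $N-1$ is the left hand side of (\ref{treesum}) times $\sigma(m)/\prod_vn_v$.

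Let $j$ be a type which occurs $N_j>0$ times. Let $f$ vanish on the types smaller than $j$, take a constant value $c$ on the types larger than $j$, and satisfy $\sum_vn_vf(v)=0$. For $j_v\leq j$, the last condition gives $(Lf)(v)=S_j(m)f(v)$. For $j_v>j$, it gives
$$(Lf)(v)=c\sum_{k\leq j}km_k+jc\sum_{k>j}m_k=S_j(m)f(v).$$
These eigenfunctions form a space of dimension $N_j$, unless $j$ is the largest type. In that case the dimension is $N_j-1$, and $S_j(m)=|m|$. The eigenvalues belonging to different types are positive and distinct, so we have found $N-1$ non-zero eigenvalues. The remaining one is zero. Their product $\prod_vS_{j_v}(m)/|m|$ is therefore the above sum of minors, and (\ref{treesum}) follows.

Since $[u^n]h=n[u^n]V$, the contribution of the given data to ${\cal T}(U)$ is
$$\frac{T^{|m|}}{\kappa\,|m|\,\sigma(m)}\cdot\frac{1}{N!}\prod_v\kappa S_{j_v}(m)\,[u^{n_v}]h.$$
Summing over all data with the same $m$ proves the first part. The second part holds because $[T^n]{\cal T}(U)$ is $[u^n]V$ plus a polynomial in the lower coefficients of $V$.

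For the third part, let $\rho_m$ be the sum defining ${\cal T}(U)$, taken over trees with a root labelled $m$, and with the factor $U_m$ of the root omitted. The coefficient of $\varepsilon$ is $\sum_mU^1_m\rho_m$. Deleting the root gives
$$\rho_m=T^{|m|}\exp\Big(\kappa\sum_{m'}(m,m')U_{m'}\rho_{m'}\Big).$$
Hence $\rho_m=\prod_ju_j(T)^{m_j}$ for certain series $u_j(T)$. We then have $\sum_{m'}m'_kU_{m'}\rho_{m'}=h(u_k(T))$, which yields (\ref{system}).\hb

\section{The expansion at $q=0$}\label{order}

Put $P(t)=\prod_{i=1}^g(1+x_it)=\sum_ke_kt^k$ and $\bar e=\sum_{i=1}^gx_i^{-1}$. Define power series $s(u)$ and $w(u)$ by
$$s=uP(1-s),\qquad w=1-s.$$
Let $V_0(u)$ be the series without constant term such that $uV_0'=-\log w$. Lagrange inversion gives
\begin{equation}\label{lagrange}
[u^n]s=\frac1n[t^{n-1}]P(1-t)^n,\qquad [u^n]V_0=\frac{1}{n^2}[t^{n-1}]\frac{P(1-t)^n}{1-t}.
\end{equation}
From now on, $z=e^\hbar$ and $y=z^{-1}$.

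\begin{lemma}\label{hyper}
Put $c_n=\prod_{k=1}^nP(y^k)/(1-y^k)$ and $B(u)=\sum_{n\geq0}c_nu^n$. The series $w_\hbar(u)=B(yu)/B(u)$ and $\hbar\log B(u)$ have no pole at $\hbar=0$. Their values there are $w(u)$ and $V_0(u)$.
\end{lemma}

\proof The recursion $(1-y^n)c_n=P(y^n)c_{n-1}$ means that
$$B(u)-B(yu)=u\sum_ke_ky^kB(y^ku).$$
Dividing by $B(u)$, we obtain
$$1-w_\hbar(u)=u\sum_ke_ky^k\prod_{i=0}^{k-1}w_\hbar(y^iu).$$
This determines the coefficients of $w_\hbar$ recursively as polynomials in $y$. At $y=1$ it is the equation defining $w$. The assertion on $\log B$ follows from $[u^n]\log w_\hbar=(y^n-1)[u^n]\log B$.\hb

We write $A^0(T)$ for the value of $A(T)$ at $q=0$.

\begin{theorem}\label{expansion}
We have $C_r\equiv\Phi_r+q\,(\bar e\,[u^r]s+\Theta_r)$ modulo $q^2$, where
\begin{equation}\label{Phi}
\Phi_r=\frac{1}{r^2}\sum_{d|r}\mu(d)\,\psi_d\left([t^{r/d-1}]\frac{P(1-t)^{r/d}}{1-t}\right),
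\end{equation}
and where the series $\Theta(u)=\sum_{r\geq1}\Theta_ru^r$ over ${\bf Q}[x_1,\ldots,x_g]$ is determined recursively by
\begin{equation}\label{Theta}
\sum_{j\geq1}\Theta(u_j)=\sum_{j\geq1}\Big(s(u_j)+(1+e_1)\,w(u_j)\,s(u_{j+1})\Big)-A^0(T).
\end{equation}
In this identity, the $u_j$ and $T$ are the power series in $u=u_1$ given by
\begin{equation}\label{uj}
u_j=u^j\prod_{k<j}w(u_k)^{\kappa(j-k)},\qquad T=u\prod_{k\geq1}w(u_k)^\kappa.
\end{equation}
\end{theorem}

\proof The coefficients of $\Omega$ are power series in $q$ over ${\bf Q}(z)[\alpha_1^{\pm1},\ldots,\alpha_g^{\pm1}]$. We reduce them modulo $q^2$ and expand in $\hbar$, so that we work over the ring $K={\bf Q}[q,\alpha_1^{\pm1},\ldots,\alpha_g^{\pm1}]/(q^2)$. Theorems \ref{mellit} and \ref{yu} give
\begin{equation}\label{first}
\hbar\log\Omega\,\big|_{\hbar=0}=\sum_{d\geq1}d^{-2}\psi_d\Big(\frac{A}{1-q}\Big)=W+qA^0.
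\end{equation}

We compute the left hand side in a second way. The factor attached to a box in Theorem \ref{mellit} equals
$$z^{(g-1)(2l+1)}\,\frac{\prod_{i=1}^g(1+x_iq^ay^{l+1})(1+x_i^{-1}q^{a+1}y^l)}{(1-q^ay^{l+1})(1-q^{a+1}y^l)}.$$
Modulo $q^2$, the fraction is $1$ for $a\geq2$. For $a=0$ and $a=1$, it is respectively
$$\frac{P(y^{l+1})}{1-y^{l+1}}\big(1+q(1+\bar e)y^l\big)\qquad\mbox{and}\qquad 1+q(1+e_1)y^{l+1}.$$
Let $\lambda$ have multiplicities $m$. The sum of the numbers $2l+1$ is the sum of the squares of the column lengths, which is $(m,m)$. In column $j$, the boxes with $a=0$ have legs $0,\ldots,m_j-1$, and those with $a=1$ have legs $m_j,\ldots,m_j+m_{j+1}-1$. Hence $\Omega=\sum_me^{\hbar\kappa(m,m)/2}f_mT^{|m|}$, where
$$f_m=\prod_jc_{m_j}\cdot\Big(1+\frac{q}{1-y}\sum_j\big((1+\bar e)(1-y^{m_j})+(1+e_1)y^{m_j+1}(1-y^{m_{j+1}})\big)\Big).$$
Form $F=\sum_mf_mu^m$, with independent variables $u_j$. This series is $\prod_jB(u_j)$ times the large bracket, with each $y^{m_j}$ replaced by $w_\hbar(u_j)$. By Lemma \ref{hyper}, the series $\hbar\log F$ has no pole at $\hbar=0$, and its value there is $U^0+qU^1$, where
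$$U^0=\sum_jV_0(u_j),\qquad U^1=\sum_j\big((1+\bar e)s(u_j)+(1+e_1)w(u_j)s(u_{j+1})\big).$$
By Lemma \ref{mayer} and the first part of Lemma \ref{kirchhoff}, identity (\ref{first}) becomes
\begin{equation}\label{compare}
{\cal T}(U^0+qU^1)={\cal T}\Big(\sum_jV(u_j)\Big)+qA^0,
\end{equation}
with $V$ as in Theorem \ref{yu}.

Reducing (\ref{compare}) modulo $q$ and using the second part of Lemma \ref{kirchhoff}, we get $V\equiv V_0$ modulo $q$. M\"obius inversion and (\ref{lagrange}) then show that $C_r\equiv\Phi_r$ modulo $q$.

Let $\Psi_r$ be the coefficient of $q$ in $C_r$, and put $\Psi(u)=\sum_r\Psi_ru^r$. As $\psi_d(q)=0$ in $K$ for $d\geq2$, we have $V=V_0+q\Psi$. Applying the third part of Lemma \ref{kirchhoff} to both sides of (\ref{compare}), we obtain
$$U^1(u_1,u_2,\ldots)=\sum_j\Psi(u_j)+A^0(T),\qquad\mbox{where}\quad u_j=T^j\prod_kw(u_k)^{-\kappa\min(j,k)}.$$
We have $u_1=T+\ldots$, so we may use $u=u_1$ as the variable. The equations for the $u_j$ then turn into (\ref{uj}), and $\Theta=\Psi-\bar es$ satisfies (\ref{Theta}). No negative powers of the $x_i$ occur in $A^0$, by Theorem \ref{yu} and (\ref{Phi}). Hence none occur in $\Theta$.\hb

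To extract coefficients from (\ref{Phi}), we use
\begin{equation}\label{binom}
[t^{n-1}](1-t)^{k-1}=\left\{\begin{array}{ll}1,&k=0,\\[0.5ex] (-1)^{n-1}\binom{k-1}{n-1},&k\geq1.\end{array}\right.
\end{equation}

\begin{corollary}\label{lowest}
Let $r\geq2$.
\begin{enumerate}
\item All monomials of $\Phi_r$ have weight at least $r$.
\item $\Phi_r$ vanishes for $x_2=\ldots=x_g=0$.
\item The coefficient of $x_1^{r-1}x_2$ in $\Phi_r$ is $(-1)^{r-1}$.
\end{enumerate}
\end{corollary}

\proof A monomial of weight $k$ occurs in $P(1-t)^n$ with the factor $(1-t)^k$. By (\ref{binom}), the term $\psi_d(\ldots)$ in (\ref{Phi}) is therefore $1$ plus monomials of weight at least $r$. For $x_2=\ldots=x_g=0$, it equals $1-\alpha_1^r$. The first two parts now follow from $\sum_{d|r}\mu(d)=0$.

The monomial $x_1^{r-1}x_2$ occurs only for $d=1$. Its coefficient in $P(1-t)^r$ is $r^2(1-t)^r$, which gives the third part.\hb

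\section{Negative multiplicities}\label{negative}

Corollary \ref{lowest} exhibits a negative coefficient in every even rank. In odd rank we use the term linear in $q$.

\begin{proposition}\label{three}
The component of weight $3$ of $C_3$ is $E_1E_2-(2g-1)\,qE_1$.
\end{proposition}

\proof By (\ref{Phi}) and (\ref{binom}), the component of weight $3$ of $\Phi_3$ is
$$\frac19\Big([t^3]P(t)^3-\sum_ix_i^3\Big)=\sum_{i\neq j}x_i^2x_j+3e_3=e_1e_2.$$
Since $C_3\in R_g$, its component of weight $3$ is $E_1E_2+c\,qE_1$ for some integer $c$. We find $c$ from the coefficient of the monomial $qx_1$.

In $E_1E_2$, this coefficient is $1+3(g-1)$. By (\ref{lagrange}), the component of weight $2$ of $[u^3]s$ is $\sum_ix_i^2+3e_2$. So the coefficient of $x_1$ in $\bar e\,[u^3]s$ is $1+3(g-1)$ as well. By Theorem \ref{expansion}, the number $c$ is therefore the coefficient of $x_1$ in $\Theta_3$.

We may thus set $x_1=x$ and $x_2=\ldots=x_g=0$ in (\ref{Theta}). Put $J=1+x$ and $J_2=1-x^2$. Then $s=Ju/(1+xu)$ and $-\log w=Ju+\frac12J_2u^2+\ldots$. Modulo $u^4$, formula (\ref{uj}) gives $u_2=u^2-\kappa Ju^3$, $u_3=u^3$ and
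$$T=u-\kappa Ju^2+\big(\tfrac{\kappa^2}{2}J^2-\tfrac{\kappa}{2}J_2-\kappa J\big)u^3.$$
By Corollary \ref{lowest}, we obtain $A^0$ by putting $C_1=J$, $\psi_2(C_1)=J_2$ and $C_2=C_3=0$ in (\ref{lowrank}). Substituting for $T$, we find
$$A^0(T)\equiv Ju+\big(J-\tfrac{\kappa}{2}J^2\big)u^2+(J-2\kappa J^2)u^3.$$
The sum on the right hand side of (\ref{Theta}) is congruent to
$$Ju+2Ju^2+\big(Jx^2+J+(1-\kappa)J^2-(1+\kappa)J^3\big)u^3.$$
Hence $\Theta_1=0$, and the terms with $j\geq2$ on the left hand side of (\ref{Theta}) vanish modulo $u^4$. It follows that $\Theta_3=Jx^2-(\kappa+1)xJ^2$. So $c=-(\kappa+1)=-(2g-1)$.\hb

\begin{proposition}\label{large}
Fix $r\geq4$. The coefficient of $q\,x_1^rx_2^r$ in $C_r$ is a polynomial in $\kappa$ with leading term
$$\frac{(-2\kappa)^{r-2}}{4\,(r-2)!}.$$
\end{proposition}

\proof By (\ref{lagrange}), the coefficient of $x_1^rx_2^r$ in $\bar e\,[u^r]s$ is $(-1)^{r-1}(g-2)\binom{2r+1}{r-1}$, which is linear in $\kappa$. It remains to treat $\Theta_r$, and for this we set $x_3=\ldots=x_g=0$.

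Define the excess of a monomial $x_1^ax_2^bu^n$ to be $a+b-2n$, and put $v=x_1x_2u$. All monomials of $w$ have excess at most $0$. Those of excess $0$ form the series $\bar w(v)=1-v+\ldots$ defined by $1-\bar w=v\bar w^2$. We put $\bar h=-\log\bar w$ and $t=v\bar w^\kappa$.

By (\ref{uj}) and induction on $j$, the monomials of $u_j$ have excess at most $-2j$, and those of $s(u_j)$ have excess at most $2-2j$. Up to terms of negative excess, the sum on the right hand side of (\ref{Theta}) is thus $1-\bar w$, and $x_1x_2T$ is $t$.

At $q=0$, the coefficient of the summand of (\ref{W}) indexed by $m$ has degree at most $2\sigma(m)$ in $x_1,x_2$. So only the sequences $m=(n,0,0,\ldots)$ contribute in excess $0$. Up to terms of negative excess, we get $A^0(T)=\sum_d\mu(d)d^{-2}\,\overline W(t^d)$, where
$$\overline W(t)=\sum_{n\geq1}\overline W_nt^n,\qquad\overline W_n=\frac{1}{\kappa n^2}[v^n]e^{\kappa n\bar h(v)}.$$
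It now follows from (\ref{Theta}), by induction on $n$, that $\Theta_n$ has degree at most $2n$, and that the terms with $j\geq2$ on the left hand side have negative excess. The coefficient of $x_1^rx_2^r$ in $\Theta_r$ is therefore
\begin{equation}\label{top}
[v^r]\Big(1-\bar w-\overline W(t)-\sum_{d\geq2}\frac{\mu(d)}{d^2}\,\overline W(t^d)\Big).
\end{equation}

The series $\bar w$ does not depend on $\kappa$. Lagrange inversion for $v=te^{\kappa\bar h(v)}$ gives $t\overline W'(t)=\bar h(v)$. Hence
$$v\frac{d}{dv}\overline W(t)=\bar h\cdot(1-\kappa v\bar h'),$$
and $[v^r]\overline W(t)$ has degree at most one in $\kappa$.

Finally, $\overline W_n$ is a polynomial in $\kappa$ of degree at most $n-1$, and $\overline W_1=1$. For $k\leq r$, the polynomial $[v^r]t^k$ has leading term $(-k\kappa)^{r-k}/(r-k)!$. So $[v^r]\overline W_nt^{dn}$ has degree at most $r-1-(d-1)n$. For $d\geq2$ this is less than $r-2$, except when $d=2$ and $n=1$. The leading term of (\ref{top}) thus comes from $\frac14[v^r]t^2$.\hb

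We can now prove the main result.

\begin{theorem}\label{main}
Let $g\geq2$. The polynomial $C_r$ is not positive if $r$ is even or $r=3$. If $r\geq5$ is odd, it is not positive for all sufficiently large $g$.
\end{theorem}

\proof For even $r$, the monomial $x_1^{r-1}x_2$ has coefficient $-1$ in $C_r$ by Corollary \ref{lowest}. For odd $r\geq5$ and large $g$, the monomial $qx_1^rx_2^r$ has a negative coefficient by Proposition \ref{large}.

For $r=3$, the multiplicity of the irreducible character $qE_1$ in $E_1E_2$ is
$$\dim{\rm Hom}_{{\rm Sp}_{2g}}(H,H\otimes\Lambda^2H)=\dim{\rm Hom}_{{\rm Sp}_{2g}}(H\otimes H,\Lambda^2H)=2.$$
By Proposition \ref{three}, its multiplicity in $C_3$ is $3-2g<0$.\hb

\section{Congruences and examples}

Since $C_r\in R_g$, Theorem \ref{expansion} shows that $\Phi_r$ is a polynomial in $e_1,\ldots,e_g$ with integer coefficients. Regarding it as such, we have $C_r-\Phi_r(E_1,\ldots,E_g)\in qR_g$. This has the following arithmetic meaning.

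\begin{corollary}\label{congruence}
Let $X$ be a curve as in section \ref{polynomials} over the field ${\bf F}_q$ of characteristic $p$, and let $\sum_ka_kt^k$ be the numerator of its zeta function. Then
$$C_r(X)\equiv\Phi_r(a_1,\ldots,a_g)\pmod q.$$
If the Jacobian of $X$ has $p$-rank at most one, then $p$ divides $C_r(X)$ for all $r\geq2$. If it is supersingular, then $q$ divides $C_r(X)$ for all $r\geq2$.
\end{corollary}

\proof The congruence holds because $E_k(X)=a_k$. If the $p$-rank is at most one, then $p$ divides $a_k$ for all $k\geq2$, while $\Phi_r$ lies in the ideal $(e_2,\ldots,e_g)$ by the second part of Corollary \ref{lowest}. In the supersingular case, the $p$-adic valuation of $a_k$ is at least $k/2$ times that of $q$, and the first part of Corollary \ref{lowest} applies.\hb

\example In rank two, formula (\ref{Phi}) reads
$$\Phi_2=\tfrac14P(1)\big(P(1)-P(-1)-2P'(1)\big)=-P(1)\sum_k\lfloor k/2\rfloor e_k.$$
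Hence $C_2(X)\equiv-|{\rm Pic}^0(X)|\sum_{k=2}^g\lfloor k/2\rfloor a_k$ modulo $q$.

\example The smallest counterexample, $g=r=2$, can be checked directly against known formulas. The count of rank two bundles in \cite{S1} gives
$$A_2=A_1\cdot\big(q^3+q^2+2q+2+(q+1)E_1\big),\qquad A_1=1+E_1+E_2+qE_1+q^2.$$
By (\ref{lowrank}), we get $C_2=A_1\cdot(q^3+2q-E_2)$, in agreement with the previous example. The component of weight $2$ is $q-(E_2-q)$. This is the similitude character minus the character of the irreducible five-dimensional summand of $\Lambda^2H$. Both signs occur within a single weight, so no other choice of signs depending on the rank and the weight can restore positivity.

\begin{thebibliography}{99}

\bibitem{BS} T. Bozec, O. Schiffmann, Counting absolutely cuspidals for quivers. Math. Z. 292 (2019), 133--149.

\bibitem{DHS} B. Davison, L. Hennecart, S. Schlegel Mejia, BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories. arXiv:2303.12592.

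\bibitem{De} P. Deligne, Comptage de faisceaux $\ell$-adiques. Ast\'erisque 369 (2015), 285--312.

\bibitem{Dr} V. G. Drinfeld, The number of two-dimensional irreducible representations of the fundamental group of a curve over a finite field. Funct. Anal. Appl. 15 (1981), 294--295.

\bibitem{Me} A. Mellit, Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures). Invent. Math. 221 (2020), 301--327.

\bibitem{PS} M. Panfil, P. Su{\l}kowski, Topological strings, strips and quivers. J. High Energy Phys. 2019, no. 1, 124.

\bibitem{RV} F. Rodriguez-Villegas, A refinement of the $A$-polynomial of quivers. arXiv:1102.5308.

\bibitem{S1} O. Schiffmann, Indecomposable vector bundles and stable Higgs bundles over smooth projective curves. Ann. of Math. 183 (2016), 297--362.

\bibitem{S2} O. Schiffmann, Kac polynomials and Lie algebras associated to quivers and curves. Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018, Vol. II. arXiv:1802.09760.

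\bibitem{St} R. P. Stanley, Enumerative Combinatorics, Vol. 2. Cambridge University Press, 1999.

\bibitem{Yu} H. Yu, Comptage des syst\`emes locaux $\ell$-adiques sur une courbe. Ann. of Math. 197 (2023), 423--531.

\end{thebibliography}

\end{document}
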